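\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Lotimes}{\otimes^{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}
\title{Boutot's theorem for Calabi--Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
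\keywords{twisted Calabi--Yau algebras, pure subrings, rational singularities,
noncommutative invariant theory}
\subjclass{14A22, 14B05, 13D22, 16E65}

\begin{abstract}
Let $A$ be a noetherian twisted Calabi--Yau algebra in characteristic zero, for
instance a noetherian Artin--Schelter regular algebra. We prove that every finitely
generated central subalgebra which is pure in $A$ has rational singularities. No
polynomial identity is assumed. We also extend to $A$ the vanishing theorem for
maps of Tor and the Brian\c{c}on--Skoda theorem.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, and call a
commutative $k$-algebra \emph{affine} if it is finitely generated. Hochster and
Roberts \cite{HR} proved that the invariants of a reductive group acting on a
regular affine algebra $S$ form a Cohen--Macaulay ring. Boutot \cite{Bo}
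strengthened this by showing that any affine subalgebra $R$ which is \emph{pure}
in $S$ has rational singularities. Purity means that $N\to S\otimes_RN$ is
injective for every $R$-module $N$, and it holds whenever $R$ is an $R$-module
summand of $S$. A second strengthening, which needs no purity, is the vanishing
theorem for maps of Tor of Hochster and Huneke \cite{HH}.

One would like to have these theorems when $S$ is replaced by a noncommutative
regular algebra $A$. For finite groups there is a good theory \cite{JZ}, and for
recent work on a noncommutative Hochster--Roberts theorem we refer to \cite{NHR}.
The closest result to Boutot's that we know of is due to Stafford and Van den
Bergh \cite{SV}, and was refined by Ingalls and Yasuda \cite{IY}. It says that the
centre of a homologically homogeneous algebra has rational singularities. Such an
algebra is by definition a finite module over its centre, and this is essential:
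without it the centre can be any normal affine domain (see Section~\ref{examples}).
This leaves the question of \emph{whether Boutot's theorem holds for central
subalgebras of a regular algebra that is not finite over its centre}. We show that
it does, when regularity is understood in the following standard sense.

\medskip
Put $A^e=A\otimes_kA^{\op}$. The algebra $A$ is \emph{twisted Calabi--Yau of
dimension $d$} if it has a finite resolution by finitely generated projective
$A^e$-modules and
\[
\RHom_{A^e}(A,A^e)\cong U[-d]
\]
for some invertible $A$-bimodule $U$. Regular affine domains have this property. So
do homologically homogeneous algebras \cite[Sections~2 and~4]{SV},
Artin--Schelter regular algebras \cite[Lemma~1.2]{RRZ}, and enveloping algebras of
Lie algebroids on smooth affine varieties \cite{LL}.

Our main result is the following.

\begin{theorem}\label{main}
{\rm (Corollaries~\ref{boutot}, \ref{tor} and~\ref{skoda})}
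Let $A$ be a noetherian twisted Calabi--Yau $k$-algebra with centre $Z$.
\begin{enumerate}
\item If an affine subalgebra $R\subseteq Z$ is pure in $A$, then $R$ has rational
singularities. In particular $R$ is normal and Cohen--Macaulay.
\item Let $P\subseteq R$ be a module-finite extension of affine domains with $P$
regular, and let $R\to Z$ be any $k$-algebra map. Then
$\Tor_i^P(N,R)\to\Tor_i^P(N,A)$ is zero for all $P$-modules $N$ and all $i>0$.
\item Let $I$ be an ideal of $Z$ generated by $n\geq1$ elements. Then the integral
closure of $I^n$ in $Z$ is contained in $IA$.
\end{enumerate}
\end{theorem}

Part (1) contains both the main theorem of \cite{SV} and Boutot's theorem for a
regular ring $S$. It also gives the Hochster--Roberts theorem for any reductive
group acting, or cosemisimple Hopf algebra coacting, on a noetherian
Artin--Schelter regular algebra, provided that the invariants are central
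(Corollary~\ref{invariants}). We have not been able to remove that proviso, so this
paper does not settle the noncommutative Hochster--Roberts problem in general.

\medskip
All three parts come from Theorem~\ref{factor}, which states that $R\to A$ factors
through $\RG(Y,\cO_Y)$ for every proper surjection $Y\to\Spec R$. For commutative
rings this way of approaching Boutot's theorem is due to Kov\'acs \cite{Ko}; see
also Bhatt \cite{Bh}, and Ma \cite{Ma} for the connection with maps of Tor. In that
setting the factorization can be obtained from the trace on a perfect complex. Over
a noncommutative ring this trace only takes values in $A/[A,A]$, which is already
zero for the Weyl algebra. We use instead a trace with values in $A$ itself, which
exists on bimodules because of the Calabi--Yau condition. It is modelled on the
transfer for symmetric algebras \cite{Li} and on the traces of Fourier--Mukai
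kernels in \cite{CW}.

The trace is constructed in Section~\ref{traces}. Section~\ref{reduction} reduces
the problem to the case where $Z$ is a domain, and Section~\ref{proof} contains the
proof of Theorem~\ref{main}. The two examples in Section~\ref{examples} show that
in part~(1) one can neither omit purity nor weaken the Calabi--Yau condition to
finite global dimension.

\medskip
\noindent{\bf Notation.}
Until the end of Section~\ref{proof}, $A$ is a left and right noetherian twisted
Calabi--Yau algebra, with $Z$, $U$ and $d$ as above. An unadorned tensor product is
taken over $k$. We write $D(A)$ for the derived category of left $A$-modules and
identify $D(A^e)$ with the derived category of bimodules. Morphisms are composed
from right to left.

\section{Traces on bimodules}\label{traces}

In this section we compare the left and right duals of a bimodule and use the
comparison to define a trace. The characteristic of $k$ plays no role here.

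\subsection*{Left and right duals}
Fix a finite resolution $Q\to A$ by finitely generated projective bimodules. For
any left module $N$ the complex $Q\otimes_AN$ is a projective resolution of $N$,
and similarly on the right. Thus $A$ has finite global dimension.

Call $M\in D(A^e)$ \emph{finite} if $\bigoplus_iH^i(M)$ is finitely generated both
as a left and as a right $A$-module. Such a complex is perfect on either side. It
has two duals in $D(A^e)$, namely
\[
M^\vee=\RHom_A(M,A)\qquad\text{and}\qquad{}^\vee M=\RHom_{A^{\op}}(M,A).
\]
The next lemma is a form of the left-right symmetry of rigid dualizing complexes
\cite{VdB}. We include the proof, since we need its naturality.

\begin{lemma}\label{duals}
\begin{enumerate}
\item The left and right actions of $Z$ on $U$ agree.
\item For finite $M$ there is an isomorphism
$\theta_M:U\otimes_AM^\vee\to{}^\vee M\otimes_AU$ in $D(A^e)$, natural in $M$.
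\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in Z$ the element $z\otimes1-1\otimes z$ is central in $A^e$ and
annihilates~$A$. It therefore annihilates $\Ext^d_{A^e}(A,A^e)=U$.

(2) We show that both sides are naturally isomorphic to
$\RHom_{A^e}(M,A\otimes A)[d]$. As usual, homomorphisms are taken for the outer
bimodule structure on $A\otimes A$, and the result is a bimodule through the inner
one. Put $Q^!=\Hom_{A^e}(Q,A\otimes A)$. This is a bounded complex of projective
bimodules representing $U[-d]$. If $X$ and $Y$ are complexes of left and right
modules respectively, then there is an isomorphism
\begin{equation}\label{box}
Y\otimes_AQ^!\otimes_AX\ \cong\ \Hom_{A^e}(Q,X\otimes Y).
\end{equation}
Up to the usual signs it sends $y\otimes\phi\otimes x$ to
$q\mapsto\sum a_jx\otimes yb_j$, where $\phi(q)=\sum a_j\otimes b_j$.

Represent $M$ by a bounded above complex of projective bimodules. Then
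$M\otimes_AQ$ is another such representative, and adjunction gives
\[
\Hom_{A^e}(M\otimes_AQ,A\otimes A)=\Hom_{A^e}\bigl(Q,\Hom_A(M,A\otimes A)\bigr).
\]
Since $M$ is perfect on the left, the map
$\Hom_A(M,A)\otimes A\to\Hom_A(M,A\otimes A)$ is a quasi-isomorphism. Applying
\eqref{box} with $X=\Hom_A(M,A)$ and $Y=A$ we obtain
\[
\RHom_{A^e}(M,A\otimes A)\cong Q^!\otimes_AM^\vee\cong U\otimes_AM^\vee[-d].
\]
Each step is natural in $M$ and respects the inner bimodule structure. Starting
instead from $Q\otimes_AM$, and using \eqref{box} with $X=A$ and
$Y=\Hom_{A^{\op}}(M,A)$, we identify the same object with
${}^\vee M\otimes_AU[-d]$.
\end{proof}

\subsection*{The trace}
Let $R$ be any commutative $k$-algebra with a homomorphism $R\to Z$. For a bounded
complex $F$ of $R$-modules put $A_F=A\otimes_RF$. This is the ordinary tensor
product, not the derived one, and it is a complex of $A$-bimodules. We call $F$
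\emph{admissible} if $A_F$ is finite. By Lemma~\ref{duals}(1) there are
isomorphisms of complexes of bimodules
\[
\sigma_F:\ U\otimes_AA_F\ \cong\ U\otimes_RF\ \cong\ A_F\otimes_AU,
\]
natural with respect to chain maps $F\to F'$. As $U$ is projective on both sides,
the outer two tensor products agree with the derived ones.

Suppose that $F$ is admissible and write $M=A_F$. Since $M$ is perfect on the left,
\[
E(F):=\RHom_A(M,M)\ \cong\ M^\vee\Lotimes_AM
\]
in $D(A^e)$. Here the left and right actions on $E(F)$ come from the right actions
on the source and on the target respectively. Consider the composite
\begin{equation}\label{composite}
\begin{split}
U\otimes_AM^\vee\Lotimes_AM
&\xrightarrow{\ \theta_M\otimes1\ }{}^\vee M\otimes_AU\Lotimes_AM\\
&\xrightarrow{\ 1\otimes\sigma_F\ }{}^\vee M\Lotimes_AM\otimes_AU
\xrightarrow{\ \ev_M\otimes1\ }U,
\end{split}
\end{equation}
where $\ev_M:{}^\vee M\Lotimes_AM\to A$ is evaluation. Because $U\otimes_A-$ is an
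autoequivalence of $D(A^e)$, the map \eqref{composite} equals $U\otimes_A\tau_F$
for a unique morphism
\[
\tau_F:E(F)\to A\qquad\text{in }D(A^e).
\]
For $F=R$ this is an automorphism of the bimodule $A$, and so it is multiplication
by a unit of $Z$. We divide every $\tau_F$ by that unit, so that $\tau_R$ becomes
the identity.

For $g\in\Hom_{D(A)}(M,M)=H^0(E(F))$ define
\[
\tr(g)=H^0(\tau_F)(g)\in A,\qquad\text{and put}\qquad\rk F=\tr(1_M).
\]
Let $\rho_a$ denote right multiplication by $a\in A$ on $M$. In the bimodule
$H^0(E(F))$ we have $a\cdot1_M=\rho_a=1_M\cdot a$. Consequently
\begin{equation}\label{scalar}
\rk F\in Z\qquad\text{and}\qquad\tr(\rho_a)=(\rk F)\,a\quad\text{for all }a\in A.
\end{equation}

A trace with values in $A$ cannot be invariant under every cyclic permutation. It
is invariant when one of the two factors is defined over $R$, and this is all that
we will need.

\begin{lemma}\label{cyclic}
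Let $F$ and $F'$ be admissible, and let $u:A_F\to A_{F'}$ be induced by a chain map
$F\to F'$. Then $\tr(vu)=\tr(uv)$ for every morphism $v:A_{F'}\to A_F$ in $D(A)$.
\end{lemma}

\begin{proof}
Write $M=A_F$ and $N=A_{F'}$, and regard $v$ as an element of
$H^0(N^\vee\Lotimes_AM)$. Then $vu$ and $uv$ are the images of $v$ under
$u^\vee\otimes1$ and $1\otimes u$ respectively. So it is enough to show that
\[
\tau_F\circ(u^\vee\otimes1)=\tau_{F'}\circ(1\otimes u):\ N^\vee\Lotimes_AM\to A.
\]
Apply $U\otimes_A-$, and use $\theta_N$ and $\sigma_F$ to identify the source with
${}^\vee N\Lotimes_AM\otimes_AU$. By the naturality of $\theta$ and $\sigma$, the
two maps become those induced by $\ev_M\circ({}^\vee u\otimes1)$ and by
$\ev_N\circ(1\otimes u)$, up to the common normalizing unit. These agree, since
both are given by $\phi\otimes m\mapsto\phi(u(m))$.
\end{proof}

\begin{corollary}\label{rank}
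Let $F$ be admissible and let $c\in R$. Suppose that there is a chain map
$R^n\to F$ such that the induced map $u:A^n\to A_F$ becomes a quasi-isomorphism
after inverting $c$. Then $c^m(\rk F-n)=0$ for some $m\geq0$.
\end{corollary}

\begin{proof}
Let $i_j$ and $p_j$ be the inclusions and projections of $A^n$. Lemma~\ref{cyclic}
gives
\[
\rk R^n=\sum_j\tr(i_jp_j)=\sum_j\tr(p_ji_j)=n.
\]
Morphisms between perfect complexes commute with central localization. Hence,
clearing denominators in the inverse of $u$, we find $m\geq0$ and $v:A_F\to A^n$ in
$D(A)$ such that $uv$ and $vu$ are both multiplication by $c^m$. By \eqref{scalar}
and Lemma~\ref{cyclic}, $c^m\rk F=\tr(uv)=\tr(vu)=c^mn$.
\end{proof}

\section{Reduction to the case where the centre is a domain}\label{reduction}

Corollary~\ref{rank} only computes $\rk F$ up to torsion. Here we use the trace a
second time to show that no torsion occurs once $A$ has been split into
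indecomposable factors.

\begin{proposition}\label{annihilator}
The annihilator in $A$ of any $a\in Z$ is generated by a central idempotent.
\end{proposition}

\begin{proof}
Take $R=Z$ and $F=Z/aZ$. Then $A_F=A/aA$ is cyclic on both sides, so $F$ is
admissible. Put $e=\rk F$. By \eqref{scalar}, $e$ is central and
$ea=\tr(\rho_a)=0$.

Now suppose that $b\in A$ satisfies $ab=0$. Let $u:A\to A/aA$ be the projection,
and let $v:A/aA\to A$ be the left $A$-linear map $x+aA\mapsto xb$. Both $vu$ and
$uv$ are right multiplication by $b$. Thus \eqref{scalar} and Lemma~\ref{cyclic}
give
\[
b=\tr(vu)=\tr(uv)=eb.
\]
So the annihilator of $a$ is $eA$, and the case $b=e$ shows that $e^2=e$.
\end{proof}

\begin{corollary}\label{domain}
The algebra $A$ is a finite product of noetherian twisted Calabi--Yau algebras
whose centres are domains. In particular $Z$ is reduced.
\end{corollary}

\begin{proof}
As $A$ is noetherian, it is a finite product of indecomposable algebras $A_i=e_iA$.
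The complex $e_iQe_i$ is a finite resolution of $A_i$ by finitely generated
projective $A_i^e$-modules, and its dual represents $e_iUe_i[-d]$. By
Lemma~\ref{duals}(1) we have $U=\bigoplus_ie_iUe_i$, so $e_iUe_i$ is invertible
over $A_i$. Hence $A_i$ is twisted Calabi--Yau. Its only central idempotents are
$0$ and $1$, so by Proposition~\ref{annihilator} each of its nonzero central
elements is regular.
\end{proof}

\section{Central subalgebras}\label{proof}

We now prove Theorem~\ref{main}. The admissible complexes that we need are supplied
by the following version of Serre's finiteness theorem.

\begin{lemma}\label{serre}
Let $R\to Z$ be a homomorphism from an affine algebra, and let
$Y\subseteq\mathbb{P}^m_R$ be a closed subscheme. Then the ordered \v{C}ech complex
$F$ of $\cO_Y$, taken for the standard affine cover, is admissible.
\end{lemma}

\begin{proof}
Let $T=A[x_0,\dots,x_m]$ be the polynomial ring in central variables of degree one.
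It is noetherian. For a finitely generated graded left $T$-module $N$, let $C(N)$
be the degree zero part of the \v{C}ech complex
\[
\bigoplus_iN_{x_i}\to\bigoplus_{i<j}N_{x_ix_j}\to\cdots\to N_{x_0\cdots x_m}.
\]
If $S$ is the homogeneous coordinate ring of $Y$, then $A_F=C(A\otimes_RS)$.

We claim that each $H^i(C(N))$ is a finitely generated left $A$-module. When $N$ is
a shift of $T$, the complex $C(N)$ is the tensor product of $A$ with the \v{C}ech
complex of a line bundle on $\mathbb{P}^m_k$, and the claim holds. In general choose
an exact sequence $0\to N'\to L\to N\to0$ with $L$ finitely generated and graded
free. It gives exact sequences
\[
H^i(C(L))\to H^i(C(N))\to H^{i+1}(C(N')),
\]
and the claim follows by descending induction on $i$. The same argument applies on
the right.
\end{proof}

\begin{theorem}\label{factor}
Let $R\to Z$ be a homomorphism from an affine algebra, and let $Y\to\Spec R$ be
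proper and surjective. Then the map $R\to A$ factors in $D(R)$ through the natural
map $R\to\RG(Y,\cO_Y)$.
\end{theorem}

\begin{proof}
We may treat the factors of $A$ one at a time. So, by Corollary~\ref{domain}, we
may assume that $Z$ is a domain. The kernel $\mathfrak p$ of $R\to Z$ is then
prime. Choose a closed point of the fibre of $Y$ over $\mathfrak p$, take its
closure, and apply Chow's lemma. This produces an $R$-morphism $Y'\to Y$, where
$Y'$ is integral and $Y'\to\Spec R/\mathfrak p$ is projective, surjective and
generically finite. The map $R\to\RG(Y',\cO_{Y'})$ factors through
$R/\mathfrak p$, and also through $\RG(Y,\cO_Y)$. We may therefore replace $R$ and
$Y$ by $R/\mathfrak p$ and $Y'$. Thus we assume from now on that $R\subseteq Z$,
and that $Y$ is integral, projective over $R$, and generically finite of degree
$n\geq1$.

Let $F$ be the \v{C}ech complex of Lemma~\ref{serre}. It is admissible and it
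represents $\RG(Y,\cO_Y)$. We claim that
\begin{equation}\label{degree}
\rk F=n.
\end{equation}
Choose $0\neq c\in R$ such that $Y$ is finite and free over $R_c$. Then $F_c$ is a
complex of flat $R_c$-modules whose only cohomology is a free module of rank $n$ in
degree zero. Pick $n$ elements of $H^0(F)$ which form a basis of that module. They
define a chain map $R^n\to F$ whose cone becomes, after inverting $c$, a bounded
exact complex of flat modules. Such a complex remains exact after tensoring with
$A$. So Corollary~\ref{rank} applies, and \eqref{degree} follows because $Z$ is a
domain.

The cup product makes $F$ a differential graded $R$-algebra, whose unit $R\to F$
represents the natural map $R\to\RG(Y,\cO_Y)$. Left multiplication gives a map of
complexes of $R$-modules
\[
F\to\Hom_R(F,F)\to\Hom_A(A_F,A_F)
\]
that sends $1$ to the identity. Regard bimodules as $R$-modules through their right
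action. We then have a composite in $D(R)$,
\[
R\to F\to\Hom_A(A_F,A_F)\to E(F)\xrightarrow{\ \frac1n\tau_F\ }A.
\]
A morphism $R\to A$ in $D(R)$ is determined by the image of $1$. Here that image is
$\frac1n\rk F$, which equals $1$ by \eqref{degree}. This is the required
factorization.
\end{proof}

We will use the criterion of Kov\'acs \cite[Theorem~1]{Ko} in the following form.
If $f:Y\to X$ is a resolution of singularities of a $k$-variety, and
$\cO_X\to\mathrm{R}f_*\cO_Y$ has a left inverse in the derived category, then $X$
has rational singularities.

\begin{corollary}\label{boutot}
Every affine subalgebra $R\subseteq Z$ that is pure in $A$ has rational
singularities.
\end{corollary}

\begin{proof}
By Corollary~\ref{domain}, $R$ is reduced. Let $Y$ be the disjoint union of
resolutions of the irreducible components of $\Spec R$, and form the triangle
\[
K\xrightarrow{\ \varepsilon\ }R\to\RG(Y,\cO_Y)\to K[1].
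\]
By Theorem~\ref{factor}, the image of $\varepsilon$ in $\Hom_{D(R)}(K,A)$ is zero.
Represent $K$ by a bounded above complex of finitely generated free modules, and let
$L$ be the dual complex. Then $\Hom_{D(R)}(K,N)=H^0(N\otimes_RL)$ for every
$R$-module $N$. Put $V=\operatorname{coker}(L^{-1}\to L^0)$. We see that
$\varepsilon\in H^0(L)\subseteq V$ maps to zero in $A\otimes_RV$. By purity,
$\varepsilon=0$.

Hence $R\to\RG(Y,\cO_Y)$ has a left inverse. In particular $R$ is a direct summand
of its normalization $H^0(Y,\cO_Y)$. The complement is both torsion and
torsion-free, so $R$ is a product of normal domains. Now apply the criterion of
Kov\'acs to each factor.
\end{proof}

\begin{corollary}\label{invariants}
Let $A$ be a noetherian Artin--Schelter regular algebra. Suppose that a
cosemisimple Hopf algebra coacts on $A$, making it a graded comodule algebra. This
includes the case of a reductive group acting rationally by graded automorphisms.
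If the ring $R$ of invariants is central in $A$, then $R$ is affine and has
rational singularities.
\end{corollary}

\begin{proof}
By \cite[Lemma~1.2]{RRZ}, $A$ is twisted Calabi--Yau. Multiplication by an
invariant is a comodule map, so the projection of $A$ onto its trivial isotypic
component $R$ is $R$-linear. Thus $R$ is pure in $A$, and $JA\cap R=J$ for every
ideal $J$ of $R$. It follows that $R$ is noetherian. Being connected graded, it is
affine. Now apply Corollary~\ref{boutot}.
\end{proof}

The remaining two corollaries do not require purity. The deduction of the first is
as in the commutative case; compare \cite{Ma}. The Koszul argument in the second
goes back to Lipman and Teissier \cite{LT}, and we use it in the derived form given
in \cite{MMRS}.

\begin{corollary}\label{tor}
Let $P\subseteq R$ be a module-finite extension of affine domains with $P$ regular,
and let $R\to Z$ be a homomorphism. Then $\Tor^P_i(N,R)\to\Tor_i^P(N,A)$ is zero
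for all $P$-modules $N$ and all $i>0$.
\end{corollary}

\begin{proof}
Let $Y\to\Spec R$ be a resolution of singularities and put $C=\RG(Y,\cO_Y)$. By the
Grauert--Riemenschneider theorem, $H^j(Y,\omega_Y)=0$ for $j>0$. Grothendieck
duality for $Y\to\Spec P$ therefore gives
\[
C\cong\RHom_P\bigl(H^0(Y,\omega_Y),\omega_P\bigr).
\]
Since $P$ is regular, the right hand side is represented by a bounded complex of
projective $P$-modules in nonnegative degrees. Hence $H^{-i}(N\Lotimes_PC)=0$ for
$i>0$. By Theorem~\ref{factor}, the map in the statement factors through this
group.
\end{proof}

\begin{corollary}\label{skoda}
Let $x_1,\dots,x_n,y\in Z$, where $n\geq1$, and assume that $y$ is integral over
the ideal $(x_1,\dots,x_n)^n$ of $Z$. Then $y\in x_1A+\dots+x_nA$.
\end{corollary}

\begin{proof}
By Corollary~\ref{domain} we may assume that $Z$ is a domain. If every $x_i$ is
zero then so is $y$, so assume that this is not the case. Choose an affine
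subalgebra $R\subseteq Z$, containing $y$ and the $x_i$, such that $y$ is integral
over $I^n$ for $I=\sum x_iR$. Let $Y$ be the normalized blowup of $I$, and let
$\mathcal L=I\cO_Y$. Then $\mathcal L$ is invertible and $y\in H^0(Y,\mathcal L^n)$.

Let $K$ be the Koszul complex of $x_1,\dots,x_n$ over $R$, placed in degrees
$-n,\dots,0$. The complex $K\otimes_R\cO_Y$ has a subcomplex whose term in degree
$-i$ is $\bigwedge^iR^n\otimes_R\mathcal L^{n-i}$. This subcomplex is exact,
because the $x_i$ generate $\mathcal L$, and $y$ is a global section of its term in
degree zero. Hence the class of $y$ vanishes in
\[
\mathbb H^0(Y,K\otimes_R\cO_Y)=H^0\bigl(K\otimes_R\RG(Y,\cO_Y)\bigr).
\]
By Theorem~\ref{factor} it also vanishes in $H^0(K\otimes_RA)=A/IA$.
\end{proof}

\begin{remarks}\label{remarks}
(1) A homologically homogeneous algebra in the sense of \cite{SV} is noetherian and
twisted Calabi--Yau. Its centre is affine, and is a direct summand by means of the
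reduced trace \cite[Section~2]{SV}. So Corollary~\ref{boutot} includes the main
theorem of that paper.

(2) The proof of Theorem~\ref{factor} uses the characteristic only to divide by
$n$. In the proof of Corollary~\ref{skoda} the morphism $Y\to\Spec R$ is projective
and birational, and $R\subseteq Z$, so no division is needed. That corollary
therefore holds over any field, as do the results of Section~\ref{reduction}.
\end{remarks}

\section{Examples}\label{examples}

We end with two examples concerning the hypotheses of Corollary~\ref{boutot}. The
first shows that purity cannot be omitted, even when $R$ is the whole centre. The
second shows that finite global dimension is not a substitute for the Calabi--Yau
condition.

\medskip
Let $R$ be any normal affine domain and let $Y\to\Spec R$ be a projective
resolution of singularities. By \cite[Lemme~1.5]{Jo} there is a torsor $W\to Y$
under a vector bundle such that $W=\Spec S$ is affine. Let $A$ be the ring of
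differential operators on $W$ generated by $S$ and by the projective $S$-module
$\Theta$ of vector fields tangent to the fibres. This is the enveloping algebra of
the Lie algebroid $\Theta$. Its associated graded ring is
$\operatorname{Sym}_S\Theta$, so $A$ is noetherian, and $A$ is twisted Calabi--Yau
by \cite{LL}.

An operator that commutes with $S$ lies in $S$. A function that commutes with
$\Theta$ is constant along the fibres, which are affine spaces. So the centre of
$A$ is $H^0(Y,\cO_Y)=R$. In other words, \emph{every normal affine domain is the
centre of a noetherian twisted Calabi--Yau algebra}. Parts (2) and (3) of
Theorem~\ref{main} still apply to these algebras.

\medskip
For the second example take $R=k[t^2,t^3]$ and
\[
\Lambda=\End_R(R\oplus k[t])=
\begin{pmatrix}R&t^2k[t]\\ k[t]&k[t]\end{pmatrix}.
\]
After completing at the singular point, $R$ and $k[t]$ give the only indecomposable
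finitely generated torsion-free modules. Hence $\Lambda$ has finite global
dimension; see \cite{Le}. The centre of $\Lambda$ is $R$, and taking the upper left
entry is an $R$-linear retraction $\Lambda\to R$. So $R$ is pure in $\Lambda$,
although it is not even normal.

This example fails already in codimension one, which suggests the following
question.

\begin{question}
Let $R$ be a normal affine domain which is a pure central subalgebra of a
noetherian algebra of finite global dimension. Must $R$ have rational
singularities?
\end{question}

Finally, centrality enters our argument when we give $A\otimes_RF$ the structure of
an $A$-bimodule. Without it we do not know the answer even in the following case
of the Hochster--Roberts problem.

\begin{question}
Let a reductive group $G$ act on a noetherian Artin--Schelter regular algebra $A$,
and suppose that $A^G$ is commutative but not central in $A$. Does $A^G$ have
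rational singularities?
\end{question}

\end{document}
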